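# Exact equation of state and condensation of a classical gas of BPS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical partition function of $N$ slowly moving BPS black holes in Einstein-Maxwell-dilaton theory is proportional to the volume of their moduli space. Kan, Maki and Shiraishi estimated the resulting pressure by Padé and mean-field approximations. We determine it exactly at large $N$, in every spatial dimension $d\ge3$. The volume is finite if and only if the dilaton coupling satisfies $a^2>(d-2)^2/d$. In this range the pressure obeys an explicit first-order differential equation, from which the earlier mean field departs at second order. Close to the threshold the gas has a first-order phase transition.

## I. Introduction

A gas with long-range forces has no ordinary thermodynamic limit. For Newtonian gravity, de Vega and Sánchez [2] kept $N/\ell^{d-2}$ fixed in a box of size $\ell$, and reduced the mean-field equation of state in $d=3$ to an Abel equation. Mean-field limits of this kind have been proved for regular and for logarithmic pair potentials [3].

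BPS black holes have no static potential at all. They interact through the metric on their moduli space, found by Ferrell and Eardley [4] and extended to any dimension and dilaton coupling by Shiraishi [5] and by Degura and Shiraishi [6]. As for vortices [7], the partition function is then a moduli space volume. Its integrand is a determinant with singular many-body terms, to which the results of [3] do not apply.

Kan, Maki and Shiraishi [1] expanded this volume to second order in the coupling. They continued the expansion by Padé approximants and compared it with a mean-field model. By power counting they also identified the critical value $a_c^2=(d-2)^2/d$, below which their pressure becomes negative at strong coupling. We know of no later work that evaluates the volume.

In this paper we evaluate it at large $N$. We first bound the determinant by means of a variational formula for the metric. These bounds show when the partition function exists and give the limiting free energy. We then derive the exact equation of state and find a phase transition that the approximations of [1] do not show.

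The model is the moduli space Hamiltonian of [1,6]. Its relation to the full dynamics near a horizon is a separate question [8].

## II. BPS black holes in slow motion

Consider $N$ holes of mass $m$ at distinct points $x_i$ of a ball with radius $\ell$ and volume $\mathcal V$. In units $\ell=1$, the static solution is determined by

$$V=1+\sum_i\phi_i,\qquad \phi_i(x)=\phi(|x-x_i|),\qquad \phi(r)=\frac{\kappa}{N}\,r^{2-d}. \tag{1}$$

The coupling $\kappa$ is proportional to the variable $y$ of [1]:

$$\kappa=\frac{2(d-2+a^2)}{d-1}\,y,\qquad y=\frac{4\pi GmN}{(d-2)A_{d-1}\ell^{d-2}}, \tag{2}$$

where $A_{d-1}$ is the area of the unit sphere. Each $\phi_i$ carries the flux $q=(d-2)A_{d-1}\kappa/N$. We write

$$\gamma=\frac{d-a^2}{d-2+a^2},\quad p=1+\gamma,\quad s=\frac{d\gamma}{2},\quad b=\frac{d-2}{d},\quad \sigma=bs. \tag{3}$$

The conditions $a^2>a_c^2$, $\sigma<1$ and $p(d-2)<d$ are equivalent. For $\gamma=0$ the gas is ideal, so we assume $\gamma\ne0$.

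The Hamiltonian [1,6] is $\frac m2\, g(v,v)$, with

$$g(v,v)=\sum_i|v_i|^2-\frac1{pq}\sum_{i,j}v_i^kv_j^l\big(\delta_{kl}\delta^{k'l'}+\delta_k^{k'}\delta_l^{l'}-\delta_k^{l'}\delta_l^{k'}\big)\int\partial_{ik'}\partial_{jl'}\big[V^p-pV\big]\,d^dx. \tag{4}$$

As in [4], we define it as a limit of smooth sources. We replace $-\Delta\phi_i=q\delta(x-x_i)$ by $w_i=q\epsilon^{-d}w_0((x-x_i)/\epsilon)$, where $w_0$ is a smooth radial probability density supported in the unit ball. This lowers $\phi_i$ within a distance $\epsilon$ of $x_i$ and changes it nowhere else. We call the smeared metric $g_\epsilon$.

Regard vectors as elements of the Clifford algebra $e_ke_l+e_le_k=-2\delta_{kl}$, with the inner product $(\cdot,\cdot)$ that makes the monomials orthonormal. The operator $D=e_k\partial_k$ is symmetric and $D^2=-\Delta$. Carrying out the derivatives in (4) gives

$$q\,g_\epsilon(v,v)=\sum_i|v_i|^2\int V^\gamma w_i-\gamma\int V^{\gamma-1}|DK|^2,\qquad K=\sum_i\phi_iv_i. \tag{5}$$

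For $\gamma<0$ the first term vanishes as $\epsilon\to0$, and dominated convergence leaves

$$g(v,v)=\frac{|\gamma|}{q}\int V^{\gamma-1}|DK|^2. \tag{6}$$

For $\gamma>0$ the two terms of (5) compete. We combine them by a spinor identity, in the spirit of the positive energy theorems [9]. For a Clifford-valued field $\eta$ put

$$B(\eta)=\frac{2\gamma|\nabla\eta|^2+(1-\gamma)|D\eta|^2}{1+\gamma}.$$

Since $0\le|D\eta|^2\le d|\nabla\eta|^2$, the ratio $B(\eta)/|\nabla\eta|^2$ lies between $2\gamma/p$ and $a^2$. In particular $B\ge0$. For a scalar function $\psi$ and a constant unit vector $e$ we have $B(\psi e)=|\nabla\psi|^2$. The Appendix shows that

$$q\,g_\epsilon(v,v)=\inf_\eta\,\mathcal E_\epsilon(\eta),\qquad \mathcal E_\epsilon(\eta)=\sum_i\int V^\gamma w_i|\eta-v_i|^2+\frac1\gamma\int V^pB(\eta), \tag{7}$$

where $\eta$ is Lipschitz with compact support. It also shows that for $0<a^2<d$ the limit $\epsilon\to0$ exists and equals

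$$g(v,v)=\frac1{\gamma q}\inf\Big\{\int V^pB(\eta):\ \eta=v_i\text{ near each }x_i\Big\}. \tag{8}$$

For $a=0$ we need only lower bounds, and $\det g$ will mean $\liminf_{\epsilon\to0}\det g_\epsilon$.

Both signs of $\gamma$ can now be treated together. Let $\tilde g=g$ for $\gamma>0$ and $\tilde g=g^{-1}$ for $\gamma<0$, and define

$$\mathcal R[Y]=\frac{|\gamma|}{q}\int V^{-1-|\gamma|}|\nabla Y|^2,\qquad \mathcal C[\psi]=\frac1{|\gamma|q}\int V^{1+|\gamma|}|\nabla\psi|^2.$$

Denote the vector $(\lambda_1e,\dots,\lambda_Ne)$ by $\lambda e$. Then

$$\tilde g^{-1}(\lambda e,\lambda e)\le\mathcal R[Y]\qquad\text{if } Y=\sum_i\lambda_i\phi_i, \tag{9}$$

$$\tilde g(\lambda e,\lambda e)\le\mathcal C[\psi]\qquad\text{if }\lambda_i=\psi(x_i)\text{ and }\sigma<1, \tag{10}$$

for any Lipschitz $\psi$ of compact support.

For $\gamma<0$, (9) is an equality by (6). The bound (10) follows from the Cauchy-Schwarz inequality applied to $\int(DK,D(\psi e))=q\sum_i\psi(x_i)\,e\cdot v_i$.

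For $\gamma>0$, (10) follows by taking $\eta=\psi e$ in (7), where the first term is $O(\epsilon^{2-2\sigma})$. For (9), note that $\int(D\xi,D\eta)=\int(\nabla\xi,\nabla\eta)$. Hence the bilinear form associated with $B$ satisfies

$$\sum_i\lambda_i\int w_i\,(e,\eta)=\int B(Ye,\eta)\le\Big(\int V^{-p}|\nabla Y|^2\Big)^{1/2}\Big(\int V^pB(\eta)\Big)^{1/2}.$$

Replacing $\eta$ by $v_i$ on the left costs $O(\epsilon^\sigma)\,\mathcal E_\epsilon(\eta)^{1/2}$. So $(\sum_i\lambda_i\,e\cdot v_i)^2\le(\mathcal R[Y]+o(1))\,g_\epsilon(v,v)$, which is (9). These inequalities also show that $g$ is positive definite.

Now order the holes in any way. Choose functions $\psi_i$ that equal $1$ at $x_i$ and vanish at all earlier holes. The vectors $(\psi_i(x_j)e_k)_j$ form a basis of determinant one, so Hadamard's inequality gives

$$\prod_i\mathcal R[\phi_i]^{-d}\le\det\tilde g\le\prod_i\mathcal C[\psi_i]^d, \tag{11}$$

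the upper bound holding for $\sigma<1$. We shall often use

$$\int u(\phi_i)|\nabla\phi_i|^2\,d^dx=q\int_0^\infty u(\phi)\,d\phi. \tag{12}$$

Since $V\ge1+\phi_i$, this gives $\mathcal R[\phi_i]\le1$ and thus $\det\tilde g\ge1$.

## III. The canonical partition function

After the momentum integrals, the partition function is that of an ideal gas multiplied by

$$\frac{Q_N}{\mathcal V^N}=\mathbb E\sqrt{\det g},$$

where $\mathbb E$ averages over independent uniform positions. For $\gamma<0$ this is at most $1$. In this section we decide when it is finite for $\gamma>0$. The letter $c$ denotes constants that may change from line to line.

### A. Divergence for $\sigma\ge1$

Let $r=|x_1-x_2|$ be small. We show that $|v_1-v_2|^2\le c\,r^2g(v,v)$.

For $\sigma>1$, use (9) with $Y=\phi_1-\phi_2$. We have $V^{-p}\le\min(1,c|x-x_i|^{d-2+2\sigma})$ for each $i$. The region $|x-x_1|<2r$ therefore contributes $O(r^{2\sigma})$ to $\mathcal R[Y]$. Outside it $|\nabla Y|\le cr|x-x_1|^{-d}$, and the contribution is $O(r^2)$.

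For $\sigma=1$ we have $a>0$, so (8) applies and $B\ge c|\nabla\eta|^2$. For $i=1,2$, the difference between $\eta(x_i)$ and the mean of $\eta$ over the ball $|x-x_1|<2r$ is at most $c\int|x-x_i|^{1-d}|\nabla\eta|$, integrated over that ball [10]. By Cauchy-Schwarz this is at most $cr(\int V^pB)^{1/2}$, as required.

Apply Hadamard's inequality to $g^{-1}$, using the relative coordinate in place of $x_1$ and the bound $\mathcal R[\phi_i]\le1$ for $i\ge2$. It gives $\sqrt{\det g}\ge cr^{-d}$, which is not integrable. Hence $Q_N=\infty$ for all $N\ge2$ and $\kappa>0$.

### B. A bound by spanning forests

Put $\phi_{ij}=\phi(|x_i-x_j|)$, $\phi_{i0}=1$ and $V_i=1+\sum_{j\ne i}\phi_{ij}$. Let

$$\mathcal F=\sum_\tau\prod_{i=1}^N\phi_{i\tau(i)},$$

where $\tau:\{1,\dots,N\}\to\{0,\dots,N\}$ runs over maps without cycles or fixed points, that is, over rooted forests. For $a=1$ the metric is the identity plus a graph Laplacian [5], and the matrix-forest theorem [11] gives $\det g=\mathcal F^d$. We now derive a substitute for this identity when $0<\sigma<1$.

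Fix a small $\delta>0$. Call hole $i$ *isolated* if $\phi_{ij}\le\delta$ for all $j\ne i$, and let $n$ be the number of holes that are not isolated. We write $\omega(\delta)$ for quantities that depend only on $d,a,\delta$ and vanish as $\delta\to0$.

For an isolated hole, consider the ball $\phi_i\ge\sqrt\delta$. It contains no other hole, and in it

$$V\le\phi_i+W,\qquad W=\big(1-\delta^{1/(2d-4)}\big)^{2-d}\,V_i.$$

Minimize over radial $\psi_i$ supported in this ball. By (12) the infimum of $\mathcal C[\psi_i]$ is at most

$$\Big[|\gamma|\int_{\sqrt\delta}^\infty(W+\phi)^{-1-|\gamma|}d\phi\Big]^{-1}=(W+\sqrt\delta)^{|\gamma|}\le e^{\omega(\delta)}V_i^{|\gamma|}. \tag{13}$$

This step holds for both signs of $\gamma$.

List the isolated holes first, followed by the other $n$ in a uniformly random order. For one of the latter, put $U_i=1+\sum_{j\text{ before }i}\phi_{ij}$ and define $r$ by $\phi(r)=U_i$. The cone $\psi_i=(1-|x-x_i|/r)_+$ vanishes at all earlier holes. Because $p(d-2)<d$, the $L^p$ mean of $\phi_j$ over its support is at most $c\min(\phi_{ij},U_i)$, or $cU_i$ if $j=i$. Minkowski's inequality gives

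$$\mathcal C[\psi_i]\le c\,U_i^\gamma(1+M_i)^p,\qquad M_i=\sum_{j\text{ after }i}\frac{2\phi_{ij}}{U_i+\phi_{ij}}.$$

Suppose $i$ is the $k$th of the $n$ holes. Any later hole is exchangeable with the $k-1$ that precede $i$, so each term of $M_i$ has mean at most $2/k$. The mean of $\ln(1+M_i)$ is thus at most $\ln(2n/k)$. Summing over $k$, we see that some order has $\prod_i(1+M_i)\le(2e)^n$. For that order, (11) gives

$$\sqrt{\det g}\le c^n e^{N\omega(\delta)}\Big(\prod_{\text{isolated}}V_i\prod_{\text{others}}U_i\Big)^s.$$

Expand the product in parentheses as a sum over maps $\tau$. Every cycle of such a map contains an isolated hole. Redirect one isolated hole of each cycle to $0$, which produces a forest. Restoring the removed arrows multiplies the weight of a tree $T$ by at most $1+\delta|T|$ in total. So the product is at most $e^{\delta N}\mathcal F$, and

$$\sqrt{\det g}\le c^n\,e^{N\omega(\delta)}\,\mathcal F^s, \tag{14}$$

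with $c$ depending only on $d$ and $a$.

### C. Convergence for $\sigma<1$

Fix $t$ with $\max(1,s)<t<1/b$, so that $|x|^{(2-d)t}$ is locally integrable. Let the positions be independent, with any laws. Define $\bar\phi_{ij}$ as the $L^t$ norm of $\phi_{ij}$ in the variable $x_i$, maximized over the allowed values of $x_j$.

Apply Minkowski's inequality to the sum over forests, and integrate out each forest from its leaves. Then drop the restriction that $\tau$ has no cycles. The result is

$$\|\mathcal F\|_t\le\prod_i\Big(1+\sum_{j\ne i}\bar\phi_{ij}\Big). \tag{15}$$

For uniform positions the right side is at most $(1+c\kappa)^N$, so $Q_N$ is finite by (14). We have proved that

$$\boxed{\ Q_N<\infty\iff a^2>a_c^2\qquad(N\ge2,\ \kappa>0).\ } \tag{16}$$

From now on $\sigma<1$.

## IV. The large-$N$ limit

Let $\nu$ be the uniform probability measure on the unit ball. For a probability density $\rho$ with respect to $\nu$, define

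$$V_\rho(x)=1+\kappa\int\frac{\rho(x')\,d\nu(x')}{|x-x'|^{d-2}},\qquad S(\rho)=-\int\rho\ln\rho\,d\nu,\qquad I(\rho)=\int\rho\ln V_\rho\,d\nu,$$

$$F(\rho)=S(\rho)+sI(\rho),\qquad \Phi(\kappa)=\sup_{S(\rho)>-\infty}F(\rho).$$

Jensen's and Minkowski's inequalities give $S+tI\le\ln\int V_\rho^t\,d\nu\le t\ln(1+c\kappa)$. For $s>0$ it follows that

$$F(\rho)\le s\ln(1+c\kappa)+(1-s/t)\,S(\rho). \tag{17}$$

Thus $\Phi$ is finite, and $|\Phi|\le c\kappa$ for either sign of $s$. Truncating and renormalizing $\rho$ shows that bounded densities suffice in the supremum.

We now compare $\Phi_N=N^{-1}\ln(Q_N/\mathcal V^N)$ with $\Phi$ at fixed $\kappa$.

### A. The bound from a smoothed kernel

Define $V^h_\mu$ and $I_h(\mu)$ for probability measures $\mu$ in the same way as $V_\rho$ and $I$, but with the kernel $(|x-x'|+h)^{2-d}$. Let $\mu_N$ be the empirical measure of the holes.

For $|x-x_i|\le h$ we have $V\ge\phi_i+W_i$, where $W_i=V^h_{\mu_N}(x_i)-\phi(h)$. By (12),

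$$\mathcal R[\phi_i]\le W_i^{-|\gamma|}+|\gamma|\phi(h).$$

Since $\phi(h)=O(1/N)$, (11) gives $\frac12\ln\det\tilde g\ge N|s|I_h(\mu_N)-c_h$.

The functional $I_h$ is bounded and weakly continuous. The theorems of Sanov and Varadhan [12] therefore give

$$N^{-1}\ln\mathbb E\,e^{NsI_h(\mu_N)}\to\sup(S+sI_h).$$

As $h\downarrow0$, $I_h$ increases to $I$. For $s>0$ we obtain $\liminf\Phi_N\ge\Phi$. For $s<0$ the functionals $S+sI_h$ are upper semicontinuous on a compact space and decrease to $F$. Their suprema then decrease to $\Phi$, and $\limsup\Phi_N\le\Phi$.

### B. The lower bound for $s<0$

Let $\rho$ be bounded and define $r_\delta$ by $\phi(r_\delta)=\delta$. Draw the positions in turn, each from $\rho$ conditioned to be farther than $r_\delta$ from all earlier ones. The excluded measure is at most $Nr_\delta^d=O(N^{-2/(d-2)})$. Each conditional density is therefore at most $(1+o(1))\rho$ and has entropy $S(\rho)+o(1)$, uniformly.

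All holes are now isolated, so (11) and (13) give $\sqrt{\det g}\ge e^{-N\omega(\delta)}\prod_iV_i^s$. Moreover,

$$\ln V_i\le\ln V_\rho(x_i)+V_i/V_\rho(x_i)-1,$$

and the law of each pair of positions has density at most $(1+o(1))\rho\otimes\rho$. So the mean of $\ln V_i$ is at most $I(\rho)+o(1)$. Jensen's inequality yields $\liminf\Phi_N\ge F(\rho)-\omega(\delta)$, and hence $\liminf\Phi_N\ge\Phi$.

### C. The upper bound for $s>0$

We first remove the factor $c^n$ from (14). At least $n/2$ holes lie within $2r_\delta$ of a hole with a smaller label. Indeed, the non-isolated holes without this property are more than $2r_\delta$ apart, so they have distinct neighbours within $r_\delta$, and those neighbours have the property. Thus

$$\Pr(n\ge\delta N)\le2^N\big[N(2r_\delta)^d\big]^{\delta N/2},$$

which decays faster than any exponential. By Hölder's inequality, (14) and (15), this event is negligible. Letting $\delta\to0$, we find

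$$\limsup\Phi_N\le\limsup N^{-1}\ln\mathbb E\,\mathcal F^s.$$

Next divide the ball into cells of diameter at most $2h$ and measure comparable to $h^d$, for example the Voronoi cells of a maximal $h$-separated set. Condition on the cell of each hole, and let $\rho$ be the corresponding step density. The probability of the occupation numbers is at most $e^{NS(\rho)}$. The number of possible sets of occupation numbers is polynomial in $N$.

Fix a large $\Lambda$. Let $z_\alpha$ be the fraction of holes in cells at distance less than $\Lambda h$ from the cell $\alpha$. For a hole $i$ in $\alpha$ and every $x\in\alpha$,

$$1+\sum_{j\ne i}\bar\phi_{ij}\le(1+c/\Lambda)V_\rho(x)+c\kappa h^{2-d}z_\alpha. \tag{18}$$

The last term is always at most $c_\Lambda V_\rho(x)$. It is at most $c\kappa h$ unless $z_\alpha>h^{d-1}$.

Since $\sum_\alpha z_\alpha\le c_\Lambda$, the cells with $z_\alpha>h^{d-1}$ have total measure at most $c_\Lambda h$. If they contain a fraction $\theta$ of the holes, then

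$$-S(\rho)\ge\theta\ln\frac1{c_\Lambda h}-\ln2.$$

By (15) and (18), these occupation numbers contribute to $\mathbb E\mathcal F^s$ at most

$$\exp N\Big[F(\rho)+\frac c\Lambda+\varepsilon\,\big(1-S(\rho)\big)\Big],$$

where $\varepsilon\to0$ as $h\to0$ at fixed $\Lambda$. By (17), $F+\varepsilon(1-S)\le\Phi+c\varepsilon$ for all $\rho$ when $\varepsilon$ is small. Taking $N\to\infty$, then $h\to0$, then $\Lambda\to\infty$ gives $\limsup\Phi_N\le\Phi$.

Altogether, for every $a^2>a_c^2$ and $\kappa>0$,

$$\boxed{\ \lim_{N\to\infty}\frac1N\ln\frac{Q_N}{\mathcal V^N}=\Phi(\kappa)=\sup_\rho\int\rho\,\big(s\ln V_\rho-\ln\rho\big)\,d\nu.\ } \tag{19}$$

## V. The equation of state

We define the pressure by differentiating the limiting free energy. Let a dot denote $\kappa\,d/d\kappa$, and put $X=1+\kappa$. Since $\kappa\propto\mathcal V^{-b}$,

$$f\equiv\frac{P\mathcal V}{NT}=1-b\,\dot\Phi.$$

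As a function of $\ln\kappa$, $\ln V_\rho$ has slope in $[0,1]$ and second derivative in $[0,\frac14]$. Hence $\Phi$ is convex in $\ln\kappa$ for $s>0$. For $s<0$ it is convex after adding $|s|(\ln\kappa)^2/8$. It follows that $f$ lies between $1$ and $1-\sigma$, has one-sided limits everywhere, and can jump only downward. Together with $|\Phi|\le c\kappa$, this also gives $f(0+)=1$.

**Spherical symmetry.** It is enough to consider radial densities. For $s>0$, Talenti's theorem [13], applied on balls of increasing radius, says that the symmetric decreasing rearrangement of $V_\rho-1$ is pointwise at most $V_{\rho^*}-1$. The Hardy-Littlewood inequality then gives $I(\rho)\le I(\rho^*)$, while $S$ is unchanged.

For $s<0$, an integration by parts shows that $I(\rho)$ is a positive multiple of $\int|\nabla V_\rho|^2/V_\rho$, which is convex in $\rho$. So $F$ is concave, and averaging over rotations does not decrease it.

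**Removing a thin shell.** Suppose the outer shell of measure $h$ contains the fraction $z$ of the mass. By Newton's theorem, $V_\rho=X(1+O(h))$ in the shell. Inside it, the constant $1$ in $V_\rho$ is replaced by $1+\kappa z+O(zh)$. After rescaling, the interior is the original variational problem with coupling

$$\kappa'=\frac{\kappa(1-z)(1-h)^{-b}}{1+\kappa z}\,\big(1+O(zh)\big).$$

The entropy of the shell is at most $-z\ln(z/h)$, with equality for a constant density. Therefore

$$\Phi(\kappa)=\sup_z\Big\{(1-z)\Big[\Phi(\kappa')+s\ln(1+\kappa z)+\ln\frac{1-h}{1-z}\Big]+zs\ln X-z\ln\frac zh+O(zh)\Big\}.$$

All terms except $-z\ln(z/h)$ are bounded above, so only $z\le c/\ln(1/h)$ matters. At a point where $\Phi$ is differentiable, the expression in braces becomes

$$\Phi+z\Big(A+1-\ln\frac zh\Big)-hf+o(z+h),\qquad A=s\ln X+s\kappa-X\dot\Phi-\Phi.$$

Its supremum is $\Phi+h(e^A-f)+o(h)$. Hence $e^A=f$, that is,

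$$\Phi=\mathcal H(\kappa,f)\equiv s\ln X+s\kappa-\frac Xb(1-f)-\ln f. \tag{20}$$

By taking limits, (20) holds for both one-sided values of $f$ at every $\kappa$.

On an interval where $f$ is continuous and $Xf\ne b$, we can solve (20) analytically for $f$. Then $\Phi$ satisfies an analytic differential equation and is analytic. Differentiating (20) gives the exact equation of state,

$$\boxed{\ \kappa\frac{df}{d\kappa}=f\,\frac{X(1-f)-\sigma\,(X-X^{-1})}{Xf-b},\qquad f(0)=1.\ } \tag{21}$$

This is the counterpart of the Abel equation of [2]. Its solutions are orbits of the planar system

$$\frac{d\kappa}{du}=\kappa(Xf-b),\qquad \frac{df}{du}=f\big[X(1-f)-\sigma(X-X^{-1})\big]. \tag{22}$$

The point $(0,1)$ is a saddle with eigenvalues $1-b$ and $-1$. So exactly one solution $f_1$ has $f_1(0+)=1$. It is the unstable manifold of that point, and it is analytic at $\kappa=0$:

$$f_1=1-\frac{2d\,\sigma}{d+2}\,\kappa+\Big[\frac{d(5d+2)\,\sigma}{(d+2)(d+4)}-\frac{4d^2(d-2)\,\sigma^2}{(d+2)^2(d+4)}\Big]\kappa^2+O(\kappa^3). \tag{23}$$

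By (2), these are the two perturbative coefficients found in [1].

**Comparison with the earlier mean field.** The model of [1] takes $\rho=V_\rho^s/q_{mf}$, with $q_{mf}=\int V_\rho^s\,d\nu$, and uses $\ln q_{mf}$ in place of $\Phi$. For this density $F(\rho)=\ln q_{mf}$, so that model is a variational lower bound. It omits the change that a hole makes to the inertia of the others.

To measure the error, let $U=\frac12[d-(d-2)|x|^2]$ be the potential of the uniform ball, and let bars denote $\nu$-averages. The variance of $U$ is $\Sigma=d(d-2)^2/[(d+2)^2(d+4)]$. Expanding the self-consistency condition gives

$$\ln q_{mf}=s\bar U\kappa+\big(\tfrac32s^2\Sigma-\tfrac12s\overline{U^2}\big)\kappa^2+O(\kappa^3).$$

Integrating (23) gives the same expression with $2$ in place of $\frac32$. Thus

$$\Phi-\ln q_{mf}=\tfrac12s^2\Sigma\,\kappa^2+O(\kappa^3). \tag{24}$$

## VI. The strong coupling limit and the phase transition

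For large $\kappa$ we have $\Phi=O(\ln\kappa)$, so (20) gives

$$f=1-\sigma+O(\kappa^{-1}\ln\kappa).$$

This confirms the power counting of [1]. It remains to see what happens at intermediate coupling, where the denominator of (21) may vanish.

### A. The branches

Put $\zeta=Xf/b$ and $J=\Phi-\mathcal H(\kappa,b/X)$. Equation (20) gives

$$J=\zeta-1-\ln\zeta\ge0,\qquad \dot J=\Gamma+\frac{1-\zeta}{X},\qquad \Gamma=\frac{(1-\sigma)X+\sigma/X}{b}-1. \tag{25}$$

Define

$$\sigma_1=\frac12+\frac{\sqrt{d-1}}{d}.$$

For $\sigma<\sigma_1$, $\Gamma$ is positive for all $\kappa>0$. For $\sigma\ge\sigma_1$ it is negative exactly between its two positive zeros,

$$\kappa_\pm=\frac{b\pm\sqrt{b^2-4\sigma(1-\sigma)}}{2(1-\sigma)}-1.$$

We make three observations.

1. At a zero of $J$, both one-sided values of $\zeta$ equal $1$. So $J$ is differentiable at this minimum, and $\Gamma=\dot J=0$. Thus $J$ can vanish only at $\kappa_\pm$.

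2. On an interval where $J>0$, $\zeta$ takes one of two values fixed by $J$, one on each side of $1$. Because $f$ jumps only downward, $\zeta$ can pass from the upper value to the lower, but not back.

3. We have $\zeta>1$ for small and for large $\kappa$. So an interval with $\zeta<1$ must end, on the right, at a zero of $J$. On that interval $\dot J>\Gamma$, so $\Gamma$ must be negative just before the end. Hence $\sigma>\sigma_1$, and the interval ends at $\kappa_+$.

Let $(0,\kappa_*)$ be the largest initial interval on which $\zeta>1$. There $f=f_1$.

If $\sigma<\sigma_1$, the observations give $\kappa_*=\infty$. In that case **$f=f_1$ for all $\kappa$, and the pressure is analytic.**

If $\kappa_*$ is finite, then either $f$ jumps at $\kappa_*$, or $\kappa_*$ is one of $\kappa_\pm$. When $\kappa_*=\kappa_-<\kappa_+$, we cannot have $\zeta>1$ immediately afterwards, since (25) would make $J$ negative. In every case, therefore, $\kappa_*\le\kappa_+$, with $\zeta<1$ on $(\kappa_*,\kappa_+)$, $\zeta(\kappa_+)=1$, and $\zeta>1$ beyond $\kappa_+$. In particular **$f$ has at most one jump**, and it has none for $\sigma=\sigma_1$.

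For $\sigma>\sigma_1$, the point $(\kappa_+,\,b/(1+\kappa_+))$ is a fixed point of (22). Its Jacobian determinant is $\kappa f[\sigma/X-(1-\sigma)X]<0$, so it is a saddle. If $\kappa_*$ is finite, the flow along the graph of $f$ leads away from this saddle. Hence for $\kappa>\kappa_*$ the pressure is given by its unstable manifold, which we call $f_2$.

We call $f_2$ the condensed branch. Indeed, direct integration shows that on this branch $\Phi(\kappa_+)$ is attained by $\rho=f|x|^{d(f-1)}$, which is unbounded at the centre.

The point $\kappa_*$ is determined as follows. Follow $f_1$ while $\zeta>1$, and follow $f_2$ to the left of $\kappa_+$ while $\zeta<1$. Along both curves $\mathcal H$ has logarithmic derivative $(1-f)/b$, so $\mathcal H(\kappa,f_2)-\mathcal H(\kappa,f_1)$ is strictly increasing where both are defined.

- If $f_1$ continues over all of $(0,\kappa_+)$, then $f=f_1$ there. Otherwise we would have $\mathcal H(\kappa,f_1)<\Phi$ at $\kappa_+$, where $\Phi$ equals the minimum of $\mathcal H$ over $f$.
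- If $f_1$ does not continue so far, $\kappa_*$ is the unique point at which the two values of $\mathcal H$ meet.

At a jump, this condition reads

$$\frac{f_1-f_2}{\ln f_1-\ln f_2}=\frac b{1+\kappa_*}. \tag{26}$$

These rules determine $\Phi$ for all $\sigma\ne\sigma_1$. The remaining case follows by continuity, since $\Phi$ is convex in $s$. Switching points of this kind are familiar in optimal control [14].

### B. Existence of the jump

Let $s>0$, so that $f$ is nonincreasing. On $(0,\kappa_*)$ the denominator of (21) is positive, so its numerator is nonpositive. This gives

$$f\ge1-\sigma+\sigma X^{-2},\qquad \Phi\le s\,(\ln X+1-X^{-1})\qquad(\kappa<\kappa_*). \tag{27}$$

For a lower bound, take $\rho=(1-\sigma)|x|^{-d\sigma}$. The mass inside radius $r$ is $M=r^{d(1-\sigma)}$, and $V_\rho\ge\kappa Mr^{2-d}$. Integrating gives

$$\Phi\ge s\ln\kappa-s-\ln(1-\sigma).$$

Consequently, for every finite $\kappa\le\kappa_*$,

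$$\ln\frac1{1-\sigma}\le s\Big(2+\ln\frac X\kappa-\frac1X\Big). \tag{28}$$

Suppose now that

$$s>1\qquad\text{and}\qquad \ln\frac1{1-\sigma}>s\Big(2+\ln\frac s{s-1}\Big)-1. \tag{29}$$

Then (28) fails at $\kappa=s-1$, so $\kappa_*<s-1$. But $\Gamma>0$ whenever $X\le s$, so $\kappa_*$ is not one of $\kappa_\pm$. **The pressure therefore jumps at $\kappa_*$.** In every dimension, (29) holds when $a^2$ is sufficiently close to $a_c^2$.

As $a^2\downarrow a_c^2$, (28) forces $\kappa_*\to0$, and (27) gives $f_1(\kappa_*)\to1$. By (26), $f_2(\kappa_*)$ tends to the root $f_\infty<1$ of

$$f_\infty=\exp\Big[-\frac{d}{d-2}\,(1-f_\infty)\Big]. \tag{30}$$

For $d=3$ this root is $f_\infty\approx0.06$. An almost ideal gas then loses about 94% of its pressure at the transition.

## VII. Summary

For the gas of BPS black holes with Hamiltonian (4), in any dimension $d\ge3$, we have proved the following.

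1. The canonical partition function is finite exactly when $a^2>a_c^2=(d-2)^2/d$. The critical couplings tabulated in [1] all belong to the range in which it is infinite, so they do not describe equilibrium states.

2. For $a^2>a_c^2$, the large-$N$ free energy is given by (19), and the pressure by (21) with the branch rules of Sec. VI. The mean-field model of [1] is a lower bound for $\Phi$, with leading error (24).

3. The pressure is analytic in the coupling when $\sigma<\sigma_1$, that is, when
$$a^2>(d-2)\,\frac{d\sqrt{d-1}-2}{d\sqrt{d-1}+2}.$$

4. The pressure never has more than one jump, and it has exactly one under condition (29). Its limiting size at the threshold is given by (30).

For $d=3$, there is a first-order transition when $1/3<a^2\le0.335$, and there is no transition when $a^2>(11-6\sqrt2)/7\approx0.359$. The planar system (22) decides the intermediate cases, but we have no closed formula for the coupling at which the jump first appears. We have also not treated metastable states for $a^2\le a_c^2$.

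## Appendix: Some useful formulas

Here $\gamma>0$, $V$ is the smeared function, and $w=\sum_iw_i=-\Delta V$. For smooth $\eta$ of compact support,

$$\int V^{1-\gamma}|D(V^\gamma\eta)|^2-\gamma\int V^\gamma w|\eta|^2=\int V^pB(\eta). \tag{A1}$$

To prove this, expand the first term and integrate the second by parts. The terms in $|\nabla V|^2|\eta|^2$ cancel, leaving

$$\int V^p|D\eta|^2+\frac{2\gamma}p\int\partial_k(V^p)\,j_k,\qquad j_k=(D\eta,e_k\eta)-(\partial_k\eta,\eta).$$

Since $\partial_kj_k=|D\eta|^2-|\nabla\eta|^2$, one more integration by parts gives (A1).

Put $\chi=V^\gamma\eta$. From (5), (A1) and $D^2K=\sum_iw_iv_i$, we obtain

$$\mathcal E_\epsilon(\eta)=q\,g_\epsilon(v,v)+\frac1\gamma\int V^{1-\gamma}\big|D\chi-\gamma V^{\gamma-1}DK\big|^2. \tag{A2}$$

The smeared $V$ is smooth and bounded above and below, and $D$ maps $C_c^\infty$ onto a dense subspace of $L^2$. The last term therefore has infimum zero. This proves (7), and the extension to Lipschitz $\eta$ follows by approximation.

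Finally we prove (8) for $0<a^2<d$. If $\eta$ is admissible in (8), then $\mathcal E_\epsilon(\eta)$ equals the unsmeared integral $\gamma^{-1}\int V^pB(\eta)$ for small $\epsilon$. So $\limsup g_\epsilon(v,v)$ is at most the right side of (8).

Conversely, let $\eta$ minimize $\mathcal E_\epsilon$ to within $\epsilon$. Its energy is bounded as $\epsilon\to0$, and $B\ge c|\nabla\eta|^2$. Put $\xi=\eta-v_i$ and $r=|x-x_i|$, and fix a small $r_0$. For $r<r_0$, the weight $V^p$ is comparable to $\max(r,\epsilon)^{2-d-2\sigma}$.

The first term of $\mathcal E_\epsilon$, together with the Poincaré and trace inequalities on $r<\epsilon$, bounds the mean of $|\xi|^2$ over the sphere $r=\epsilon$ by $c\epsilon^{2\sigma}$. Along each ray, Hardy's inequality gives

$$\int_\epsilon^{r_0}r^{-1-2\sigma}|\xi|^2\,dr\le c\Big(\epsilon^{-2\sigma}|\xi(\epsilon)|^2+\int_\epsilon^{r_0}r^{1-2\sigma}|\partial_r\xi|^2\,dr\Big).$$

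Hence $\int_{\epsilon<r<r_0}V^pr^{-2}|\xi|^2\le c$, uniformly in $\epsilon$.

In each ball $r<r_0$, replace $\eta$ by $v_i+\vartheta\xi$, where $\vartheta=\ln_+(r/\epsilon)/\ln(r_0/\epsilon)$. The new field is admissible in (8). By the triangle inequality, $(\int V^pB)^{1/2}$ has increased by at most $c/\ln(r_0/\epsilon)$. This tends to zero, which proves (8).
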